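\documentclass[reqno, 12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem*{problem}{Problem}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Meas}{{\mathcal M}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\id}{{\mathrm{id}}}

\begin{document}

\title{On homeomorphic measures on Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The homeomorphic measures theorem of von Neumann, Oxtoby and Ulam was
extended to the Hilbert cube by Oxtoby and Prasad in 1978. We prove it for
Hilbert space. On a connected separable Hilbert manifold, two locally finite
nonatomic Borel measures of full support are homeomorphic exactly when they
have the same total mass, finite or infinite. Moreover, every measurable
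isomorphism between them agrees, outside a set of arbitrarily small measure,
with a homeomorphism carrying one to the other. The proof rests on a general
theorem about groups of homeomorphisms which can compress mass locally. That
theorem also classifies the finite nonatomic measures of full support on
connected N\"obeling manifolds, applies to contact homeomorphisms, and yields
ergodic homeomorphisms in each of these settings.
\end{abstract}

\maketitle

A homeomorphism $h$ of a Polish space $M$ transports a Borel measure $\mu$
to the measure $h_*\mu$ given by $h_*\mu(E)=\mu(h^{-1}(E))$. Measures related
in this way are called {\it homeomorphic}. We call $\mu$ an {\it OU measure}
if it is locally finite, vanishes on points, and is positive on nonempty open
sets. These properties and the total mass are preserved by homeomorphisms.
The homeomorphic measures problem for $M$ asks whether an OU measure has any
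further invariants.

For a finite-dimensional cube and finite measures that vanish on its
boundary, there are none. This was proved by Oxtoby and Ulam \cite{OU}, and
independently by von Neumann. It is a step in the theorem of Oxtoby and Ulam
that ergodic homeomorphisms are dense among the measure-preserving ones in
dimension at least $2$; see \cite{AP} for this theory. On a noncompact
manifold a new invariant appears, namely the set of ends of infinite mass
(Berlanga and Epstein \cite{BE}). Beyond finite-dimensional manifolds, the
problem was solved for the irrationals by Oxtoby \cite{O}, for the Hilbert
cube by Oxtoby and Prasad \cite{OP}, and for compact Menger manifolds by
Kato, Kawamura, Tuncali and Tymchatyn \cite{KKTT}. In particular the
following is known.

\begin{theorem}[\cite{OU,O,OP,KKTT}]
Any two OU probability measures on $M$ are homeomorphic if $M$ is a closed
connected manifold, the Hilbert cube, a compact connected Menger manifold, or
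the space of irrationals.
\end{theorem}

The Hilbert cube and the Menger compacta have complete, nowhere locally
compact counterparts. These are the Hilbert space $\ell^2$ and the
{\it N\"obeling spaces}. The $n$-dimensional N\"obeling space consists of the
points of $\R^{2n+1}$ with at most $n$ rational coordinates. A Polish space
locally homeomorphic to one of these models is called a {\it Hilbert
manifold} or a {\it N\"obeling manifold}, respectively. Oxtoby's theorem
covers the case $n=0$. As far as we know, the other cases have not been
settled.

\begin{problem}
Are any two OU probability measures on $\ell^2$ homeomorphic? Is the same
true on every connected Hilbert or N\"obeling manifold?
\end{problem}

By the Anderson--Kadec theorem \cite{BP}, all infinite-dimensional separable
Fr\'echet spaces are homeomorphic. So the first question concerns all the
usual separable Banach spaces at once, and measures such as Wiener measure.
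One model for these spaces is the subset $(0,1)^\N$ of the Hilbert cube, but
the homeomorphism supplied by \cite{OP} need not preserve this subset.

We answer both questions affirmatively. We begin by defining a
``compressing'' group of homeomorphisms of a continuum $Y$ with a
distinguished dense subset $X$. We show that limits of such a group match any
two OU probability measures on $X$ while preserving $X$
(Theorem~\ref{general}), and that they include ergodic maps
(Theorem~\ref{ergodic}). We then check the condition for Hilbert manifolds
(Theorem~\ref{hilbert}), and go on to treat infinite measures and prescribed
isomorphisms there (Theorem~\ref{lusin}). Last come N\"obeling manifolds
(Theorem~\ref{nobeling}) and contact manifolds (Theorem~\ref{contact}).

The plan of working alternately on the two measures, so as to equalize them
on finer and finer partitions, goes back to \cite{OU}. Dougherty and Mauldin
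\cite{DM} use it on the Cantor set, where they isolate a condition that makes
a single step possible. The compressing condition plays that role here,
although our steps are only approximate. To pass to the limit we use two
standard devices of infinite-dimensional topology (see \cite{BP}): the
inductive convergence criterion, and keeping larger and larger compact sets
fixed.

A {\it Peano continuum} will mean a compact, connected, locally connected
metrizable space with more than one point.

\begin{definition}
Let $Y$ be a Peano continuum and $X$ a dense $G_\delta$ subset of $Y$. The
pair $(Y,X)$ is admissible if $(O\cap X)\setminus F$ is connected for every
connected open set $O\subseteq Y$ and every finite set $F$.
\end{definition}

Given such a pair, let $\Meas$ be the set of nonatomic Borel probability
measures on $Y$ that vanish on $Y\setminus X$. We give it the weak topology,
which is metrizable. The OU probability measures on $X$ are the members of
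$\Meas$ of full support. Every nonempty open set $W\subseteq Y$ carries a
member of $\Meas$, because $W\cap X$ is a Polish space without isolated
points.

Let $G$ be a group of homeomorphisms of $Y$, each mapping $X$ onto $X$. For
an open set $O$, let $G_O$ consist of the members of $G$ that fix every point
outside $O$.

\begin{definition}
An open set $O\subseteq Y$ is compressible if, for every $\alpha\in\Meas$,
every nonempty open $W\subseteq O$ and every $\varepsilon>0$, there is
$g\in G_O$ with $g_*\alpha(O\setminus W)<\varepsilon$. The group $G$ is
compressing if every point of $X$ has arbitrarily small compressible open
neighborhoods in $Y$.
\end{definition}

By the theorem of Bing \cite{Bi} and Moise \cite{Mo}, a Peano continuum has a
compatible metric in which any two points are joined by a geodesic segment.
Fix such a metric $d$ on $Y$. For a homeomorphism $g$, put
$\|g\|=\max_y d(g(y),y)$. Thus $\|g^{-1}\|=\|g\|$ and
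$\|fg\|\le\|f\|+\|g\|$. Let $\overline G$ be the group of homeomorphisms of
$Y$ that map $X$ onto $X$ and are uniform limits of members of $G$. When we
say that a map {\it fixes} a set, we mean that it does so pointwise.

\begin{theorem}\label{general}
Let $(Y,X)$ be admissible and $G$ compressing. Let $\mu$ and $\nu$ be OU
probability measures on $X$, and let $K\subseteq Y\setminus X$ be compact.
Then there is $h\in\overline G$ which fixes $K$ and satisfies $h_*\mu=\nu$.

Moreover, for each $\mu$ and $\varepsilon>0$ there is a neighborhood of $\mu$
in $\Meas$ such that, when $\nu$ lies in it, one can take
$\|h\|\le\varepsilon$.
\end{theorem}

The proof takes five lemmas, in all of which $(Y,X)$ is admissible and $G$ is
compressing. An {\it $\alpha$-partition of mesh $\eta$} is a finite family of
disjoint nonempty connected open subsets of $Y$, each of diameter at most
$\eta$, whose union has full $\alpha$-measure. Weighted Voronoi cells provide
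such partitions.

\begin{lemma}\label{partition}
For every $\alpha\in\Meas$ and $\eta>0$ there is an $\alpha$-partition of
mesh $\eta$.
\end{lemma}

\begin{proof}
Choose points $p_1,\ldots,p_r$ such that the open balls of radius $\eta/4$
about them cover $Y$. The distribution of $d(\cdot,p_i)-d(\cdot,p_j)$ under
$\alpha$ has only countably many atoms. So we can choose
$c_1,\ldots,c_r\in[0,\eta/4)$ such that, for $i\ne j$, the number $c_j-c_i$
is not one of them. The sets
$$
V_i=\{y: d(y,p_i)+c_i<d(y,p_j)+c_j\text{ for all }j\ne i\}
$$
are open and disjoint, and their union has full measure. Each $V_i$ lies
within distance $\eta/2$ of $p_i$. As a point moves along a geodesic toward
$p_i$, its distance to $p_i$ drops at least as fast as its distance to any
$p_j$. Hence a geodesic from a point of $V_i$ to $p_i$ stays in $V_i$, and
$V_i$ is connected. Discard the empty $V_i$.
\end{proof}

\begin{lemma}\label{compress}
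If $O\subseteq Y$ is open and $O\cap X$ is connected, then $O$ is
compressible.
\end{lemma}

\begin{proof}
Let $\alpha$, $W$ and $\varepsilon$ be given, and choose a nonempty
compressible set $B_0\subseteq W$. The compressible subsets of $O$ cover
$O\cap X$. Finitely many of them carry more than $\alpha(O)-\varepsilon/2$ of
the mass. Since $O\cap X$ is connected, each of these is joined to $B_0$ by a
finite chain of overlapping compressible subsets of $O$. We therefore have
compressible sets $B_0,\ldots,B_n\subseteq O$ such that, with
$U_k=B_0\cup\dots\cup B_k$, the set $B_k$ meets $U_{k-1}$ for $k\ge1$, and
$\alpha(U_n)>\alpha(O)-\varepsilon/2$.

Put $\delta=\varepsilon/(2n+2)$. For any $\beta\in\Meas$ and $k\ge1$ there is
$g\in G_{B_k}$ with $g_*\beta(B_k\setminus U_{k-1})<\delta$. As $g$ preserves
$U_k$, this gives
$$
g_*\beta(U_{k-1})>\beta(U_k)-\delta.
$$
Starting with $\alpha$, do this for $k=n,n-1,\ldots,1$. The composite map
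lies in $G_O$, and the resulting measure gives $B_0$ mass greater than
$\alpha(O)-\varepsilon$.
\end{proof}

\begin{lemma}\label{approx}
Let $O_1,\ldots,O_r$ be disjoint connected open subsets of $Y$, let
$K\subseteq Y\setminus X$ be compact, and let $\alpha\in\Meas$. Let
$T:Y\to Y$ be a Borel map which sends each $O_i$ into itself and fixes all
other points. Then $T$ is a limit in $\alpha$-measure of products
$g_1\cdots g_r$ with $g_i\in G_{O_i\setminus K}$.
\end{lemma}

\begin{proof}
It is enough to treat one set $O=O_i$. Let $\delta>0$. By Lusin's theorem
there is a nonempty compact set $L\subseteq O$ on which $T$ is continuous,
with $\alpha(O\setminus L)<\delta$. Take an $\alpha$-partition, and let
$A_1,\ldots,A_m$ be its members that meet $L$. If the mesh is small, then
$A_j\subseteq O$ and $T(A_j\cap L)$ has diameter less than $\delta$. Pick
$a_j\in A_j\cap L$ and let
$$
W_j=\{y\in O\setminus K: d(y,T(a_j))<\delta\}.
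$$
This open set is nonempty, because $K$ is nowhere dense.

We first find $f\in G_{O\setminus K}$ such that $f(A_j)$ meets $W_j$ for
every $j$. Suppose $f$ does this for all indices $l<j$. Choose
$q_l\in X\cap f(A_l)\cap W_l$ for those indices, and put
$O'=O\setminus(K\cup\{q_1,\ldots,q_{j-1}\})$. By admissibility and
Lemma~\ref{compress}, $O'$ is compressible. Apply this to a member of $\Meas$
carried by the nonempty open set $f(A_j)\cap O'$, with target $W_j\cap O'$.
We get $u\in G_{O'}$ such that $uf(A_j)$ meets $W_j$. Since $u$ fixes each
$q_l$, the map $uf$ works for all $l\le j$. This produces $f$ by induction.

The set $A_j\setminus K$ is compressible as well. So there is
$c_j\in G_{A_j\setminus K}$ which sends all but $\delta/m$ of the
$\alpha$-mass of $A_j$ into the nonempty open set
$(A_j\setminus K)\cap f^{-1}(W_j)$. Let $g=fc_1\cdots c_m$. Then
$g\in G_{O\setminus K}$, and $d(g(y),T(y))<2\delta$ for all $y\in O$ outside
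a set of measure less than $2\delta$.
\end{proof}

For $\alpha,\beta\in\Meas$, write $\alpha\to_\varepsilon\beta$ if, for every
compact $K\subseteq Y\setminus X$, the measure $\beta$ lies in the closure of
$$
\{g_*\alpha: g\in G,\ \|g\|\le\varepsilon,\ g\text{ fixes }K\}.
$$
Each member of $G$ acts continuously on $\Meas$, so
\begin{equation}\label{trans}
\alpha\to_\varepsilon\beta\ \text{ and }\ \beta\to_\eta\gamma
\quad\text{imply}\quad\alpha\to_{\varepsilon+\eta}\gamma.
\end{equation}
Say that $\alpha$ and $\beta$ differ by an {\it $\eta$-move} if there are
finitely many disjoint connected open sets $O_i$ of diameter at most $\eta$
such that $\alpha(O_i)=\beta(O_i)$ for all $i$, and the two measures coincide
outside $\bigcup_iO_i$. Since $\alpha$ is nonatomic, there is then a map $T$
as in Lemma~\ref{approx} with $T_*\alpha=\beta$. That lemma gives
$\alpha\to_\eta\beta$, and by symmetry $\beta\to_\eta\alpha$.

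The following configuration will be used twice. Let $\mu\in\Meas$ have full
support and let $\varepsilon>0$. Take a $\mu$-partition $V_1,\ldots,V_r$ of
mesh $\varepsilon/4$. The closures of the $V_i$ cover the connected space
$Y$. So there is a tree with vertices $1,\ldots,r$ such that $\overline{V_i}$
meets $\overline{V_j}$ for each edge $e=\{i,j\}$. For each edge, choose a
connected open set $B_e$ of diameter at most $\varepsilon/(4r)$ which meets
both $V_i$ and $V_j$. We call the sets $V_i$ and $B_e$ an
{\it $\varepsilon$-network} for $\mu$.

\begin{lemma}\label{local}
Let $\mu\in\Meas$ have full support and let $\varepsilon>0$. There is an open
neighborhood $\mathcal N(\mu,\varepsilon)$ of $\mu$ in $\Meas$ such that
$\alpha\to_\varepsilon\beta$ for all
$\alpha,\beta\in\mathcal N(\mu,\varepsilon)$.
\end{lemma}

\begin{proof}
Take an $\varepsilon$-network for $\mu$ and put $F=Y\setminus\bigcup_iV_i$.
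This closed set is $\mu$-null, hence nowhere dense, and it contains the
boundary of every $V_i$. Choose $\theta>0$ such that
$\mu(B_e\cap V_i)>r\theta$ whenever $i\in e$. On some open neighborhood of
$\mu$, which we take as $\mathcal N(\mu,\varepsilon)$, every $\alpha$
satisfies
\begin{equation}\label{near}
\alpha(B_e\cap V_i)>r\theta\quad(i\in e),\qquad
\alpha(F)+\sum_i|\alpha(V_i)-\mu(V_i)|<\theta.
\end{equation}

Let $\alpha$ and $\beta$ lie in this neighborhood. Take an $\alpha$-partition
$\{O_l\}$ of mesh $\varepsilon/4$ and measures $\sigma_l\in\Meas$ carried by
$O_l\setminus F$. Put
$$
\alpha'=\alpha|_{Y\setminus F}+\sum_l\alpha(F\cap O_l)\,\sigma_l.
$$
Then $\alpha'$ differs from $\alpha$ by an $\varepsilon/4$-move, vanishes on
$F$, and still satisfies (\ref{near}). Obtain $\beta'$ from $\beta$ in the
same way.

The numbers $z_i=\alpha'(V_i)-\beta'(V_i)$ satisfy $\sum_iz_i=0$ and
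$\sum_i|z_i|<2\theta$. Deleting an edge $e$ cuts the tree into two parts, on
which the $z_i$ add up to $t_e$ and $-t_e$, where $0\le t_e<\theta$. Direct
$e$ from the first part to the second. Sending mass $t_e$ along every edge
$e$ produces a net outflow of $z_i$ at the vertex $i$.

We make these transfers one at a time, starting with $\alpha'$. If $e$ is
directed from $i$ to $j$, scale down the current measure on $B_e\cap V_i$ so
that it loses mass $t_e$, and add $t_e$ times a member of $\Meas$ carried by
$B_e\cap V_j$. There is enough mass for this by (\ref{near}), since there are
$r-1$ transfers and each removes less than $\theta$. Each transfer is an
$\varepsilon/(4r)$-move. The final measure $\alpha''$ vanishes on $F$ and has
$\alpha''(V_i)=\beta'(V_i)$ for all $i$. So it differs from $\beta'$ by an
$\varepsilon/4$-move. Altogether,
$$
\alpha\to_{\varepsilon/4}\alpha'\to_{\varepsilon/4}\alpha''
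\to_{\varepsilon/4}\beta'\to_{\varepsilon/4}\beta,
$$
and (\ref{trans}) finishes the proof.
\end{proof}

Write $Y\setminus X$ as the union of compact sets
$K_0\subseteq K_1\subseteq\cdots$. For a homeomorphism $f$ of $Y$ and
$n\ge0$, choose $\varepsilon_n(f)\in(0,2^{-n}]$ such that
$$
d(y,y')\le\varepsilon_n(f)\quad\text{implies}\quad
d(f^{-1}(y),f^{-1}(y'))\le2^{-n}.
$$
An {\it $n$-successor} of $f\in\overline G$ is a map $uf$, where
$u\in\overline G$ fixes $K_n\cup f(K_n)$ and $\|u\|\le\varepsilon_n(f)$. Note
that $K_n\cup f(K_n)$ is a compact subset of $Y\setminus X$.

\begin{lemma}\label{limit}
If $f_0\in\overline G$ and $f_{n+1}$ is an $n$-successor of $f_n$ for every
$n$, then $f_n$ converges uniformly to some $f\in\overline G$, and $f=f_0$ on
$K_0$.
\end{lemma}

\begin{proof}
The uniform distance from $f_{n+1}$ to $f_n$ is at most $2^{-n}$, and so is
the distance from $f_{n+1}^{-1}$ to $f_n^{-1}$. Both sequences therefore
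converge uniformly, and the limits are inverse to each other. On $K_n$ we
have $f=f_n$ and $f^{-1}=f_n^{-1}$. So $f$ and $f^{-1}$ both map
$Y\setminus X$ into itself, which means that $f(X)=X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Take $K_0=K$ and fix $c\in(0,1]$. We construct $f_n,g_n\in G$ recursively.
Once $f_n$ is known, let $\mathcal A_n$ be an open neighborhood of
$(f_n)_*\mu$ contained in $\mathcal N((f_n)_*\mu,c\,\varepsilon_n(f_n))$, of
diameter at most $2^{-n}$ in a fixed metric for the weak topology. Once $g_n$
is known, let $\mathcal B_n=\mathcal N((g_n)_*\nu,c\,\varepsilon_n(g_n))$.

Put $f_0=\id$. Some Borel map carries $\nu$ to $\mu$. So Lemma~\ref{approx},
applied to the single set $Y$, gives $g_0\in G$ which fixes $K$ and has
$(g_0)_*\nu\in\mathcal A_0$. If $\nu$ already lies in $\mathcal A_0$, take
$g_0=\id$.

Suppose that $(g_n)_*\nu\in\mathcal A_n$. By Lemma~\ref{local} we can move
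$(f_n)_*\mu$ into the neighborhood $\mathcal B_n$ of $(g_n)_*\nu$. More
precisely, there is an $n$-successor $f_{n+1}\in G$ of $f_n$, within
$c2^{-n}$ of $f_n$, such that $(f_{n+1})_*\mu\in\mathcal B_n$. Now
$(g_n)_*\nu$ and $(f_{n+1})_*\mu$ both lie in $\mathcal B_n$. So the same
lemma gives an $n$-successor $g_{n+1}\in G$ of $g_n$, within $c2^{-n}$ of
$g_n$, such that $(g_{n+1})_*\nu\in\mathcal A_{n+1}$. The recursion can
continue.

By Lemma~\ref{limit}, the two sequences have limits $f,g\in\overline G$, and
both limits fix $K$. Since $(f_n)_*\mu$ and $(g_n)_*\nu$ lie in
$\mathcal A_n$, we get $f_*\mu=g_*\nu$. Take $h=g^{-1}f$. If
$\nu\in\mathcal A_0$, then $\|f\|,\|g\|\le2c$, and so $\|h\|\le4c$. As
$\mathcal A_0$ depends only on $\mu$ and $c$, this proves the last assertion.
\end{proof}

The same hypotheses give the other half of the Oxtoby--Ulam theorem. Let
$\Aut(\mu)$ be the group of invertible $\mu$-preserving transformations
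modulo null sets, with the topology of convergence in measure. It is a
topological group, and its ergodic members form a $G_\delta$ set \cite{Ha}.
The proof below uses the familiar method of making a transformation ergodic
by changing a first return map; compare \cite{AP}.

\begin{theorem}\label{ergodic}
Let $(Y,X)$ be admissible, $G$ compressing, and $\mu$ an OU probability
measure on $X$. The ergodic members of
$\Gamma=\{h\in\overline G:h_*\mu=\mu\}$ are uniformly dense in $\Gamma$.
\end{theorem}

\begin{proof}
Let $K\subseteq Y\setminus X$ be compact. Suppose $T\in\Aut(\mu)$ preserves
each of finitely many disjoint connected open sets of diameter at most
$\eta$, and fixes all other points. We claim that $T$ is a limit in
$\Aut(\mu)$ of maps $u\in\Gamma$ which fix $K$ and have $\|u\|\le2\eta$.
Indeed, Lemma~\ref{approx} gives $g_k\in G$ fixing $K$, with
$\|g_k\|\le\eta$ and $g_k\to T$ in measure. Then $(g_k)_*\mu\to\mu$. By
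Theorem~\ref{general} there are $v_k\in\overline G$ fixing $K$, with
$(v_k)_*\mu=(g_k)_*\mu$ and $\|v_k\|\to0$. The maps $v_k^{-1}g_k$ prove the
claim.

Next let $S\in\Aut(\mu)$; in this paragraph null sets are ignored. Call a set
of positive measure {\it united} for $S$ if it lies in an invariant set on
which $S$ is ergodic. Given $A$ of positive measure, let $S_A$ be the first
return map to $A$, and let $A^*$ be the smallest invariant set containing
$A$. Take an ergodic automorphism $R$ of $A$, and let $T$ equal $RS_A^{-1}$
on $A$ and the identity elsewhere. The tower of $TS$ over $A$ is still $A^*$,
and its first return map is $R$. Hence $TS$ is ergodic on $A^*$, while $TS=S$
outside $A^*$. An invariant set on which $S$ is ergodic is either contained
in $A^*$ or disjoint from it. So $A$ is united for $TS$, and so is every set
that was united for $S$.

Now let $h\in\Gamma$ and $\varepsilon>0$, and take an $\varepsilon$-network
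for $\mu$. Starting from $h$, apply this modification with
$A=V_1,\ldots,V_r$ and then with each $A=B_e$. We obtain a transformation
$S$ for which all these sets are united. Two united sets that overlap in
positive measure lie in the same ergodic invariant set, so $S$ is ergodic.
Apply the claim once to the product of the $r$ maps used on the $V_i$, and
once to each of the $r-1$ maps used on the $B_e$. It follows that $S$ is a
limit in $\Aut(\mu)$ of maps $uh$, where $u\in\Gamma$ fixes $K$ and
$\|u\|\le\varepsilon$.

Write the set of ergodic maps as $\bigcap_{n\ge0}\mathcal O_n$, with each
$\mathcal O_n$ open, and let $h_0\in\Gamma$. By the last paragraph, any
$h_n\in\Gamma$ has $n$-successors $h_{n+1}\in\Gamma\cap\mathcal O_n$
arbitrarily close to it. The set $\Gamma\cap\mathcal O_n$ is uniformly open
in $\Gamma$. So, after choosing $h_{n+1}$, we can make all later steps small
enough that the limit stays in $\mathcal O_n$. The limit given by
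Lemma~\ref{limit} is then an ergodic member of $\Gamma$, as close to $h_0$ as
we please.
\end{proof}

To apply these theorems to noncompact manifolds we need a suitable continuum
$Y$. Let $U$ be a connected, locally connected, locally compact, separable
metrizable space with more than one point. Its Freudenthal compactification
$Y$, obtained by adding the ends, is a Peano continuum in which $U$ is open
and dense. Moreover, $O\cap U$ is connected for every connected open
$O\subseteq Y$ (see \cite{Fr,GM}).

We also use three standard facts about a Hilbert manifold $M$. The last two
are properties of $Z$-sets, and every closed $\sigma$-compact subset of $M$
is a $Z$-set.
\begin{enumerate}
\item[(a)] $M$ is homeomorphic to an open subset of $\ell^2$ (Henderson
\cite{He}), and hence to an open subset of $(0,1)^\N$.
\item[(b)] A closed $\sigma$-compact subset of $M$ is nowhere dense, and
removing it from a connected open set leaves a connected set \cite{BP}.
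\item[(c)] A homeomorphism between two closed $\sigma$-compact subsets of
$M$, which as a map into $M$ is homotopic to the inclusion, extends to a
homeomorphism of $M$ (Anderson and McCharen \cite{AM}).
\end{enumerate}

\begin{theorem}\label{hilbert}
Let $M$ be a connected Hilbert manifold and $D\subseteq M$ a closed
$\sigma$-compact set, possibly empty. Any two OU probability measures on
$M\setminus D$ are related by a homeomorphism of $M$ which fixes $D$. Every
OU probability measure on $M$ is preserved by an ergodic homeomorphism
of~$M$.
\end{theorem}

\begin{proof}
Put $Q=[0,1]^\N$ and $s=(0,1)^\N$. By (a) we may assume that $M=U\cap s$,
with $U$ open in $Q$. The set $U$ is connected, since $M$ is dense in it. Let
$Y$ be the Freudenthal compactification of $U$. Then $X=M\setminus D$ is a
dense $G_\delta$ subset of $Y$.

If $O\subseteq Y$ is connected and open, then $O\cap U$ is a connected open
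subset of $Q$. It is a union of basic open boxes, and each box meets $s$ in a
dense convex subset. Hence $O\cap M$ is connected. By (b), it stays connected
when $D$ and a finite set are removed. So $(Y,X)$ is admissible.

Let $G$ be the group of homeomorphisms of $Y$ that preserve $M$ and fix $D$.
A point of $X$ has arbitrarily small neighborhoods in $U\setminus\overline D$
of the form
$$
O=I_1\times\dots\times I_k\times[0,1]\times[0,1]\times\cdots,
$$
where the $I_i$ are open subintervals of $(0,1)$. We check that $O$ is
compressible. Let $\alpha$, $W$ and $\varepsilon$ be given. For some $l\ge k$
the open box $P=I_1\times\dots\times I_k\times(0,1)^{l-k}$ contains an open
box $P'$ with $P'\times[0,1]\times\cdots\subseteq W$. Since $\alpha$ is
carried by $s$, the projection of $\alpha|_O$ to the first $l$ coordinates is
carried by $P$. Choose a compact set $L\subseteq P$ outside which this
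projection has mass less than $\varepsilon$. There is a homeomorphism $\psi$
of $[0,1]^l$ which is the identity outside a compact subset of $P$ and maps
$L$ into $P'$. The map $\psi\times\id$ preserves $s$ and is the identity
outside a compact subset of $O$. Extended by the identity to $Y$, it is the
required member of $G_O$.

Apply Theorem~\ref{general} with $K$ the closure of $D$ in $Y$, which is
disjoint from $X$. The resulting homeomorphism preserves $X$ and fixes $D$,
so it restricts to a homeomorphism of $M$. The last assertion follows from
Theorem~\ref{ergodic} with $D$ empty.
\end{proof}

The freedom to fix $D$ lets us prescribe the homeomorphism on most of the
space, and this also takes care of infinite measures. For theorems of Lusin
type on cubes, see \cite{AP}.

\begin{theorem}\label{lusin}
Let $\mu$ and $\nu$ be OU measures on a connected Hilbert manifold $M$. Let
$\varphi$ be an isomorphism of $(M,\mu)$ onto $(M,\nu)$ modulo null sets, and
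let $\varepsilon>0$. Then there is a homeomorphism $h$ of $M$ such that
$$
h_*\mu=\nu\qquad\text{and}\qquad\mu\{x:h(x)\ne\varphi(x)\}<\varepsilon.
$$
Consequently, two OU measures on $M$ are homeomorphic if and only if they
have the same total mass in $(0,\infty]$.
\end{theorem}

\begin{proof}
Regard $\varphi$ as a Borel bijection between Borel sets of full measure, and
put $\delta=\varepsilon/4$. By local finiteness of the measures and
paracompactness, there are locally finite Borel partitions
$\{A_i\}_{i\ge1}$ and $\{B_j\}_{j\ge1}$ of $M$ with all $\mu(A_i)$ and
$\nu(B_j)$ finite. Put $E_{ij}=A_i\cap\varphi^{-1}(B_j)$. The array
$\mu(E_{ij})$ has finite row and column sums, so we can choose integers
$J(i)$ and $I(j)$ with
$$
\sum_{j>J(i)}\mu(E_{ij})<\delta2^{-i},\qquad
\sum_{i>I(j)}\mu(E_{ij})<\delta2^{-j}.
$$
For each pair with $j\le J(i)$ and $i\le I(j)$, Lusin's theorem gives a
compact set $C_{ij}\subseteq E_{ij}$ on which $\varphi$ is continuous, with
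$\mu(E_{ij}\setminus C_{ij})<\delta2^{-i-j}$. We can take $C_{ij}$
zero-dimensional, by making it avoid the boundaries of a countable base of
open sets with $\mu$-null boundaries.

Let $C$ be the union of these sets and let $D=\varphi(C)$. Only finitely many
pairs were used for each $i$, and only finitely many for each $j$. So
$\{C_{ij}\}$ and $\{\varphi(C_{ij})\}$ are both locally finite families of
disjoint compact sets. Therefore $C$ and $D$ are closed and $\sigma$-compact,
$C$ is zero-dimensional, and $\varphi|_C$ is a homeomorphism onto $D$. Also
$$
\nu(M\setminus D)=\mu(M\setminus C)\le3\delta.
$$

Any two continuous maps from $C$ to $M$ are homotopic. To see this, view $M$
as an open subset of $\ell^2$, and split $C$ into clopen pieces, each of
which is sent by the given map into a ball contained in $M$. Contract the
image of each piece to a point, and move these points along paths to a common
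point. Thus (c) applies, and $\varphi|_C$ extends to a homeomorphism $H$ of
$M$.

The measures $H_*\mu$ and $\nu$ coincide on subsets of $D$. Their
restrictions to $M\setminus D$ are OU measures with the same finite mass,
which is positive by (b). After normalizing them, Theorem~\ref{hilbert} gives
a homeomorphism $u$ of $M$ that fixes $D$ and carries the first restriction
to the second. Then $h=uH$ carries $\mu$ to $\nu$ and equals $\varphi$ on
$C$.

Finally, two nonatomic $\sigma$-finite Borel measures on a Polish space are
isomorphic modulo null sets whenever their total masses agree.
\end{proof}

So nothing like the end invariant of \cite{BE} survives on a Hilbert
manifold. Comparing a measure with a product of Gaussian measures gives the
following.

\begin{corollary}
Let $\mu$ be a nonatomic Borel probability measure of full support on an
infinite-dimensional separable Fr\'echet space $E$. There is a homeomorphism
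$h:\R^\N\to E$ such that $\mu$ is the law of $h(\xi_1,\xi_2,\ldots)$, where
the $\xi_i$ are independent standard normal variables.
\end{corollary}

We turn to the remaining part of the problem.

\begin{theorem}\label{nobeling}
On a connected N\"obeling manifold $M$ of dimension $n\ge1$, any two OU
probability measures are homeomorphic, and each is preserved by an ergodic
homeomorphism.
\end{theorem}

\begin{proof}
Put $m=2n+1$, and let $Z$ be the union of the affine $n$-planes in $\R^m$
spanned by rational points. The space $\R^m\setminus Z$ is homeomorphic to
the $n$-dimensional N\"obeling space (Levin \cite[Theorems 1.1 and 1.2]{Le};
see also \cite{Na}). Every $n$-dimensional N\"obeling manifold is
homeomorphic to an open subset of that space (Nag\'orko \cite{Na}). So we may
assume that $M=U\setminus Z$, with $U$ open and connected in $\R^m$.

Let $Y$ be the Freudenthal compactification of $U$, and let $X=M$. For finite
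$F$, the set $Z\cup F$ has dimension $n\le m-2$, by the countable sum
theorem. A set of dimension at most $m-2$ cannot disconnect a connected open
subset of $\R^m$ \cite{HW}. Hence $(Y,X)$ is admissible.

Let $G$ be the group of homeomorphisms of $Y$ that preserve $M$. Let $O$ be
an open box with rational vertices whose closure lies in $U$. To show that
$O$ is compressible, it suffices to move a given compact set $L\subseteq O$
into a given nonempty open set $W\subseteq O$ by a member of $G_O$. Choose a
rational point $c\in W$ and put $O_t=c+t(O-c)$. Take rationals $0<a<b<1$ with
$O_a\subseteq W$ and $L\subseteq O_b$.

Triangulate $\partial O$ with rational vertices, and order these vertices.
For $t=a,b$, triangulate $\overline{O_t}$ as a cone from $c$. The region
between $\partial O_t$ and $\partial O$ is a union of truncated cones over
simplices; give each the standard triangulation of a prism determined by the
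ordering. We get two isomorphic triangulations of $\overline O$ with rational
vertices. The simplicial homeomorphism between them fixes $\partial O$ and
maps $O_b$ onto $O_a$. It and its inverse are piecewise affine with rational
coefficients, so both map points of $Z$ to points of $Z$. Extended by the
identity, it is the required member of $G_O$. Thus $G$ is compressing, and
Theorems \ref{general} and~\ref{ergodic} apply.
\end{proof}

Our last example shows that $G$ can be much smaller than a full homeomorphism
group. A {\it contact homeomorphism} of a closed contact manifold is a
homeomorphism which is a uniform limit of contactomorphisms.

\begin{theorem}\label{contact}
On a closed connected contact manifold $M$ of dimension at least $3$, any two
OU probability measures are related by a contact homeomorphism, and each is
preserved by an ergodic contact homeomorphism.
\end{theorem}

\begin{proof}
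The pair $(M,M)$ is admissible. Let $G$ be the group of contactomorphisms.
About any point take Darboux coordinates, with contact form
$dz-\sum y_i\,dx_i$, and let $O$ be a small round ball about the origin. Let
$L\subseteq O$ be a concentric closed ball and $W\subseteq O$ a nonempty open
set. The compactly supported contactomorphisms of $O$ act transitively on $O$
\cite{Bo}, so some $f\in G_O$ sends the origin into $W$. The contact flow
$(x,y,z)\mapsto(e^{-t}x,e^{-t}y,e^{-2t}z)$ maps $L$ into itself for $t\ge0$.
Multiply its contact Hamiltonian by a smooth function which has compact
support in $O$ and equals $1$ near $L$. The new flow $g_t$ lies in $G_O$, and
$fg_t(L)\subseteq W$ for large $t$. So $O$ is compressible, and Theorems
\ref{general} and~\ref{ergodic} apply.
\end{proof}

The first assertion has no symplectic analogue, because uniform limits of
symplectomorphisms preserve volume. We also note that Theorem~\ref{general}
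contains the classical theorem for a compact connected manifold of dimension
at least $2$: take $X$ to be the interior and $K$ the boundary.

We end with two questions that our argument does not decide. Completeness of
$X$ entered through Lemma~\ref{limit}, where $Y\setminus X$ had to be
$\sigma$-compact.

\begin{problem}
On which incomplete separable normed spaces are all nonatomic Radon
probability measures of full support homeomorphic?
\end{problem}

In each example we compressed mass by an explicit map, and we do not know
whether a homogeneity assumption would be enough. Recall that a space is
strongly locally homogeneous if it has a base of open sets $O$ such that the
homeomorphisms fixing the complement of $O$ act transitively on $O$.

\begin{problem}
Let $Y$ be a strongly locally homogeneous Peano continuum. Are any two OU
probability measures on $Y$ homeomorphic?
\end{problem}

\end{document}
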